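\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lr}[1]{\langle#1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\codim}{codim}

\begin{document}

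\title{Real Schubert Calculus with Conjugate Pairs of Constraints:\\
Sharp Lower Bounds in All Lie Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the least number of real solutions of every Schubert problem given by
conjugate pairs of constraints on a rational homogeneous space of Picard number one
with orientable real locus. In all Lie types and for all real forms, this number is the
absolute value of the topological signed count. On the real and quaternionic forms of
$\Gr(2k,2n)$, it is zero unless every partition of the problem can be tiled by dominoes.
If they all can, it is the number of complex solutions of the Schubert problem on
$\Gr(k,n)$ formed by their 2-quotients. We also show that on any real flag manifold
of Euler characteristic zero, every problem given by conjugate pairs has an instance
with no real solutions.
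\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

The number of real solutions of an enumerative problem depends on the position of the
constraints, and its extreme values are a basic concern of real enumerative geometry.
For Schubert problems on Grassmannians with real flags, the maximum is the number of
complex solutions \cite{Vakil,MTV}. Much less is known about the minimum.
Lower bounds have been obtained from degrees of Wronski maps \cite{EG,SS},
signatures of Hermitian forms \cite{MT}, and the cohomology of real flag manifolds
\cite{Mat,FM2}. The invariants of \cite{Wel,GZ} play the same role for curves.
Such bounds come with no guarantee that they are attained.
To our knowledge, sharpness in Schubert calculus has been established only for special
families and in computer experiments; see \cite{HHS,MT,FM1}.

The present paper finds the minimum for problems whose constraints come in conjugate
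pairs, with no restriction on the Schubert classes. Theorem~\ref{main_thm} states that the
signed count is attained on every homogeneous space of Picard number one with orientable
real locus. Its main case is Theorem~\ref{Gr_thm}, which expresses the minimum for
Grassmannians as a Littlewood--Richardson number. Theorem~\ref{chi_thm} applies in every
Picard number, provided the real locus has Euler characteristic zero.

\subsection{Conjugate Schubert problems}
\label{prob_subs}

Let $X$ be a rational homogeneous projective manifold, $G$ be the identity component of its
automorphism group, and $\phi$ be an anti-holomorphic involution of~$X$.
We denote the fixed locus of~$\phi$ by~$X^{\phi}$. Dimensions are complex unless stated
otherwise. A \textsf{Schubert cell} is an orbit of a Borel subgroup of~$G$, and a
\textsf{Schubert variety} is the closure of a Schubert cell.

A \textsf{conjugate Schubert problem} on $(X,\phi)$ is a tuple of Schubert varieties
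$X_i=\ov{C_i}$, with $i=1,\ldots,s$, such that
$$2\big(\codim X_1+\ldots+\codim X_s\big)=\dim X.$$
An \textsf{instance} of this problem is a tuple $(g_1,\ldots,g_s)\in G^s$.
Its \textsf{solutions} are the points of
\begin{equation}\label{inst_e}
g_1X_1\cap\phi(g_1X_1)\cap\ldots\cap g_sX_s\cap\phi(g_sX_s).
\end{equation}
Its \textsf{real solutions} are thus the points of $X^{\phi}\cap g_1X_1\cap\ldots\cap g_sX_s$.
We call an instance \textsf{transverse} if each solution is a transverse intersection point
of the $2s$ cells $g_iC_i$ and $\phi(g_iC_i)$. All transverse instances have the same
number of solutions. We denote by $r_{\min}(X_1,\ldots,X_s)$ the least number of real
solutions of a transverse instance.

\begin{thm}\label{main_thm}
Suppose $X$ has Picard number one and $X^{\phi}$ is orientable.
For every conjugate Schubert problem on $(X,\phi)$,
\begin{equation}\label{main_e}
r_{\min}(X_1,\ldots,X_s)=\bigg|\int_{X^{\phi}}[X_1]\cdots[X_s]\bigg|,
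\end{equation}
where $[X_i]\in H^*(X;\Z)$ is the Poincar\'e dual of~$X_i$.
\end{thm}

\begin{thm}\label{chi_thm}
Suppose $X$ is a rational homogeneous projective manifold and $\chi(X^{\phi})=0$.
Then $r_{\min}=0$ for every conjugate Schubert problem on $(X,\phi)$.
\end{thm}

The inequality $\ge$ in~\eqref{main_e} is elementary. The content of Theorem~\ref{main_thm}
is that all intersection points of one sign can be removed using only the action of~$G$.
These theorems do not cover the non-orientable Grassmannians $\Gr(2k,\R^{2n+1})$ or the
flag manifolds of higher Picard number with $\chi(X^{\phi})\neq0$.

\subsection{Grassmannians and 2-quotients}
\label{Gr_subs}

A partition $\la$ with at most $p$ rows and $q$ columns corresponds to the subset
$$I(\la)=\big\{q+t-\la_t:\ t=1,\ldots,p\big\}\subset\{1,\ldots,p+q\}.$$
For a complete flag $F$ in $\C^{p+q}$, the Schubert cell $C_{\la}(F)\subset\Gr(p,p+q)$
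consists of the subspaces $W$ such that $W\cap F_j\neq W\cap F_{j-1}$ exactly for
$j\in I(\la)$. Its codimension is
\begin{equation}\label{codim_e}
|\la|=\big|\{(j,j'):\ j<j',\ j\in I(\la),\ j'\notin I(\la)\}\big|.
\end{equation}
We denote its closure by $X_{\la}(F)$ and the associated cohomology class by~$\sigma_{\la}$.

Let $k,l\ge1$ and $n=k+l$. We call a partition $\la$ in the $2k\times2l$ rectangle
\textsf{balanced} if $I(\la)$ has $k$ odd and $k$ even elements.
In this case, there are unique partitions $\la^+$ and $\la^-$ in the $k\times l$ rectangle
such that
\begin{equation}\label{quot_e}
I(\la)=\big\{2j-1:\ j\in I(\la^+)\big\}\cup\big\{2j:\ j\in I(\la^-)\big\}.
\end{equation}
Adding up the elements on both sides gives $|\la|=2|\la^+|+2|\la^-|$.
The balanced partitions are those whose diagrams can be tiled by dominoes, and
$(\la^+,\la^-)$ is the \textsf{2-quotient} of~$\la$; see \cite[Example~I.1.8]{Mac}.

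Let $c$ be an antilinear automorphism of $\C^{2n}$ with $c^2=\eps$, where $\eps=\pm1$.
It induces an involution $\phi$ of $\Gr(2k,2n)$. The fixed locus is $\Gr(2k,\R^{2n})$ if
$\eps=1$ and $\Gr(k,\mathbb H^n)$ if $\eps=-1$. Both are orientable.

\begin{thm}\label{Gr_thm}
Let $\la_1,\ldots,\la_s$ be partitions in the $2k\times2l$ rectangle with
$|\la_1|+\ldots+|\la_s|=2kl$. For either value of~$\eps$, both sides of~\eqref{main_e}
for the associated conjugate Schubert problem on $\Gr(2k,2n)$ are equal to
\begin{equation}\label{N_e}
N(\la_1,\ldots,\la_s)=\begin{cases}
\displaystyle\int_{\Gr(k,n)}\prod_{i=1}^s\sigma_{\la_i^+}\sigma_{\la_i^-},
&\text{if every $\la_i$ is balanced};\\[2ex]
0,&\text{otherwise}.\end{cases}
\end{equation}
\end{thm}

Since $X^{\phi}$ is compact and the transverse instances are dense,
Theorem~\ref{Gr_thm} decides when real solutions are unavoidable.

\begin{crl}\label{Horn_crl}
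Every instance of the problem of Theorem~\ref{Gr_thm} has a real solution if and only if
every $\la_i$ can be tiled by dominoes and the product of the classes
$\sigma_{\la_i^{\pm}}$ in $H^*(\Gr(k,n);\Z)$ is nonzero.
\end{crl}

\begin{eg}\label{SYT_eg}
The 2-quotient of $(2)$ is $((1),\emptyset)$. The least number of real $2k$-planes whose
complexifications meet $kl$ general conjugate pairs of $(2l-1)$-planes in $\C^{2n}$
nontrivially is thus the number of standard Young tableaux of shape $k\times l$.
On the other hand, a single partition of odd size makes the minimum zero,
whatever the other partitions are.
\end{eg}

For flags osculating a rational normal curve, the lower bound of \cite[Corollary~7.3]{MT}
can exceed~\eqref{N_e}. For example, it is~2 for the lines in $\PP^3$ meeting two conjugate
pairs of tangent lines to a real twisted cubic, while $N((1),(1))=0$.
By Theorem~\ref{Gr_thm}, no bound larger than~\eqref{N_e} holds for arbitrary conjugate
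pairs of flags. The bounds of \cite{Mat,FM2} concern real flags and partitions built from
$2\times2$ blocks. They are shown to be sharp in~\cite{FM1} for a family of problems with
four constraints.

We attain~\eqref{N_e} with flags preserved by a circle action commuting with~$\phi$.
This circle is the one used for cohomological computations in~\cite{FM2}. It is also the
diagonal of the torus used for real equivariant localization in \cite{Wal} and
\cite[Section~4.1]{GZ}. Our flags interleave flags in the two weight spaces of the circle.
Such interleavings, their relation with 2-quotients, and a transversality question similar
to ours appear in \cite[Section~5]{FFLP}.

The real solutions fixed by the circle are easily counted by~\eqref{N_e}.
The difficulty is that invariant flags are far from general, so that Kleiman's
theorem~\cite{Kl} does not apply to them. Thus, there might be whole orbits of other real
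solutions, and the fixed solutions might be degenerate. We exclude both possibilities by
combining the inequality of Lemma~\ref{ineq_lmm} with real versions of Schofield's
dimension counts~\cite{Sch}.

\subsection{Outline of the paper}

Section~\ref{reg_subs} reduces~\eqref{main_e} to finding a single suitable instance.
Theorem~\ref{chi_thm} is proved in Section~\ref{chi_subs}.
In Section~\ref{mainpf_subs}, we deduce Theorem~\ref{main_thm} from
Theorems~\ref{chi_thm} and~\ref{Gr_thm} and from Proposition~\ref{E6_prp},
which concerns the Cayley plane. Theorem~\ref{Gr_thm} and Proposition~\ref{E6_prp}
are established in Sections~\ref{Gr_sec} and~\ref{E6_sec}, respectively.

\section{Reduction to Grassmannians and the Cayley plane}
\label{red_sec}

\subsection{Regular real solutions}
\label{reg_subs}

We call a real solution $x$ of an instance $(g_i)$ \textsf{regular} if $x\in g_iC_i$ for
all~$i$ and the natural map
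\begin{equation}\label{lin_e}
T_xX^{\phi}\lra \cN_1\oplus\ldots\oplus\cN_s,\qquad \cN_i=T_xX/T_x(g_iC_i),
\end{equation}
is injective. The two sides have the same real dimension, and the target has a complex
orientation. An orientation of $X^{\phi}$ thus gives each regular real solution a sign.

\begin{lmm}\label{reg_lmm}
Suppose all real solutions of an instance are regular and there are $r$ of them.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The same holds for all nearby instances, and some of these are transverse.
\item If $X^{\phi}$ is oriented and the $r$ signs are equal, then both sides
of~\eqref{main_e} equal~$r$.
\end{enumerate}
\end{lmm}

\begin{proof}
The first claim in~(1) follows from the Implicit Function Theorem and the compactness
of~$X^{\phi}$. Let $\ov g=\phi\circ g\circ\phi$ for $g\in G$.
By \cite{Kl}, the translates of the $2s$ varieties $X_i$ and $\phi(X_i)$ meet transversely
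and within their open cells over a nonempty Zariski open subset of~$G^{2s}$.
The tuples $(g_1,\ov g_1,\ldots,g_s,\ov g_s)$ form a totally real submanifold of $G^{2s}$
of maximal dimension. Each of its nonempty open subsets is therefore Zariski dense.
This shows that the transverse instances are dense.

The real solutions of a transverse instance are regular. Whenever all real solutions are
regular, the sum of their signs is the integral in~\eqref{main_e}. This gives the
inequality $\ge$ in~\eqref{main_e}. Under the assumptions of~(2), the right-hand side
of~\eqref{main_e} is~$r$, while $r_{\min}\le r$ by~(1).
\end{proof}

\begin{lmm}\label{Sard_lmm}
Suppose a complex algebraic group $K$ acts transitively on a manifold~$O$,
$R\subset O$ is a real submanifold, and $Z_1,\ldots,Z_s\subset O$ are complex submanifolds.
For almost all $(g_i)\in K^s$, the set $R\cap g_1Z_1\cap\ldots\cap g_sZ_s$ is empty or is a
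manifold of real dimension $\dim_{\R}R-2\sum_i\codim Z_i$.
\end{lmm}

\begin{proof}
The map $K^s\times R\lra O^s$ given by $((g_i),x)\mapsto(g_i^{-1}x)_i$ is a submersion.
By Sard's theorem, its restriction to $\{(g_i)\}\times R$ is transverse to
$Z_1\times\ldots\times Z_s$ for almost all $(g_i)$.
\end{proof}

\subsection{Real loci of Euler characteristic zero}
\label{chi_subs}

The group $G$ is semisimple and of adjoint type, and $g\mapsto\ov g$ defines a real
form~$G_{\R}$. Let $S$ be a maximal compact torus of~$G_{\R}$.
Its centralizer $T\subset G$ is a maximal torus; see \cite[Proposition~6.60]{Knapp}.
Choose a circle $S^1\subset S$ on which no root of $(G,T)$ is trivial.
This circle commutes with~$\phi$, and its fixed locus in~$X$ is the finite set~$X^T$. Thus,
\begin{equation}\label{chi_e}
\chi(X^{\phi})=\big|X^T\cap X^{\phi}\big|.
\end{equation}
Let $B\supset T$ be the Borel subgroup whose roots have positive weights on~$S^1$.
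Conjugation reverses these weights, and so $\ov B$ is the opposite Borel subgroup.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{chi_thm}}}]
Let $\dim X=2d$ and $Z$ be the union of the $B$-orbits of dimension at most~$d$.
Suppose $x\in Z\cap X^{\phi}$, and let $u\in X^T$ be such that $x\in Bu$.
Then $x=\phi(x)$ also lies in the opposite cell $\ov B\phi(u)$.
Thus, $\phi(u)\le u$ in the Bruhat order. On the other hand,
$$\dim B\phi(u)=2d-\dim\ov B\phi(u)=2d-\dim Bu\ge\dim Bu.$$
It follows that $\phi(u)=u$, contrary to~\eqref{chi_e}. Therefore, $Z\cap X^{\phi}=\emptyset$.

Choose $g_i\in G$ so that $Y=g_1X_1\cap\ldots\cap g_sX_s$ is empty or of pure dimension~$d$.
In the second case, we degenerate $Y$ as in~\cite{Hir}. By Borel's fixed point theorem,
the closure of the $B$-orbit of~$Y$ in the Chow variety contains a $B$-invariant cycle.
This cycle is supported in~$Z$. The cycles disjoint from the compact set $X^{\phi}$ form an
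open set in the classical topology. Thus, in either case $bY\cap X^{\phi}=\emptyset$ for
some $b\in B$. The instance $(bg_i)$ has no real solutions, and
Lemma~\ref{reg_lmm}(1) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}
\label{mainpf_subs}

The \textsf{Cayley plane} is the 16-dimensional homogeneous space of $E_6$ whose
isotropy group has a Levi factor of type~$D_5$.

\begin{prp}\label{E6_prp}
If $X$ is the Cayley plane and $\chi(X^{\phi})\neq0$, then every conjugate Schubert problem
has an instance with either no real solutions or a single real solution, which is regular.
\end{prp}

We now prove Theorem~\ref{main_thm}. By Theorem~\ref{chi_thm} and Lemma~\ref{reg_lmm},
we can assume that $\chi(X^{\phi})\neq0$. By~\eqref{chi_e}, the isotropy group $P$ of some
point contains~$T$ and satisfies $\ov P=P$. Since $X$ has Picard number one, $G$ is simple and
$P$ is a maximal parabolic subgroup.

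Conjugation acts on the roots. Since $\ov B$ is opposite to~$B$, the map
$\theta(\alpha)=-\ov\alpha$ is an automorphism of the Dynkin diagram with $\theta^2=1$.
Let $\varpi$ be the sum of the roots of the unipotent radical of~$P$.
Then $\varpi\neq0$ and $\theta\varpi=-\varpi$. Thus, $\theta\neq1$ and $G$ is of type $A$,
$D$, or~$E_6$. The roots of the Levi factor of~$P$ are the roots orthogonal to~$\varpi$.
They include all roots fixed by~$\theta$.

\medskip\noindent
\textbf{\emph{Type $A$.}}
In this case, $X=\Gr(p,p+q)$. By Chow's description of its automorphisms~\cite{Chow},
either $\phi$ is induced by an antilinear map $c$ with $c^2=\pm1$, or $p=q$ and $\phi$ takes
orthogonal complements with respect to a nondegenerate Hermitian form. In the latter case,
$X^{\phi}$ is empty or is a unitary group, which is excluded by $\chi(X^{\phi})\neq0$.
If $c^2=1$, then $p+q$ is even because $X^{\phi}$ is orientable, and $pq$ is even because
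$\dim X$ is. If $c^2=-1$, then $p$ and $q$ are even because $X^{\phi}\neq\emptyset$.
Thus, Theorem~\ref{Gr_thm} applies.

\medskip\noindent
\textbf{\emph{Type $D_{d+1}$, $d\ge3$.}}
The roots fixed by~$\theta$ form a subsystem~$D_d$, and $X$ is a quadric in $\PP^{2d+1}$.
Since $X^{\phi}\neq\emptyset$, the pair $(X,\phi)$ is defined by a quadratic form
on~$\R^{2d+2}$. We can assume that $d_i=\codim X_i$ is positive for all~$i$.
If $s=1$, then $X_1$ is a linear subspace. A transverse instance then has at most one
solution, and Lemma~\ref{reg_lmm} applies.

If $s\ge2$, then $d_i<d$. The translates of $X_i$ are then the sections
$X\cap\PP(L_i^{\perp})$ with $L_i$ isotropic of dimension~$d_i$.
Let $E\subset\C^{2d+2}$ be the complexification of a definite real 2-plane.
Splitting two complementary maximal isotropic subspaces of $E^{\perp}$ into pieces, we see
that $E^{\perp}$ is spanned by isotropic subspaces of dimensions $d_1,d_1,\ldots,d_s,d_s$.
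Spanning is a Zariski open condition on the irreducible variety of such tuples, and the
tuples $(L_1,\ov L_1,\ldots,L_s,\ov L_s)$ are Zariski dense in it.
Thus, some tuple of this form spans~$E^{\perp}$. The solution set of the corresponding
instance is $X\cap\PP(E)$, which has no real points. Lemma~\ref{reg_lmm} again applies.

\medskip\noindent
\textbf{\emph{Type $E_6$.}}
The roots fixed by~$\theta$ form a subsystem~$D_4$. The maximal Levi factors have types
$D_5$, $A_5$, $A_4A_1$, and $A_2A_2A_1$, and only the first contains~$D_4$.
Thus, $X$ is the Cayley plane. The claim follows from Proposition~\ref{E6_prp} and
Lemma~\ref{reg_lmm}.\qed

\section{Proof of Theorem~\ref{Gr_thm}}
\label{Gr_sec}

We construct circle-invariant instances in Section~\ref{flags_subs} and determine their
real solutions in Section~\ref{sol_subs}. This relies on Lemmas~\ref{ineq_lmm}
and~\ref{gen_lmm}, which are proved in Section~\ref{lmm_subs}.

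\subsection{Circle-invariant flags}
\label{flags_subs}

We encode flags as representations of a star-shaped quiver. It has $2s$ arms, indexed by
$e\in\{1^+,1^-,\ldots,s^+,s^-\}$. The arm $e$ is the chain
$$(e,1)\lra(e,2)\lra\ldots\lra(e,2n)=o,$$
with the vertex $o$ common to all arms. Exchanging the arms $i^+$ and $i^-$ for every~$i$
defines an involution $x\mapsto\ov x$ of the quiver. It fixes the vertex~$o$ and no arrow.

For integer-valued functions $a$ and $b$ on the vertices, let $\ov a(x)=a(\ov x)$ and
$$\lr{a,b}=\sum_x a(x)b(x)-\sum_{x\to y}a(x)b(y).$$
In particular, $\lr{\ov a,\ov b}=\lr{a,b}$. In terms of the increments
$a_{e,j}=a(e,j)-a(e,j-1)$, with $a(e,0)=0$,
\begin{equation}\label{Euler_e}
\lr{a,b}=a(o)b(o)-\sum_e\sum_{1\le j<j'\le2n}a_{e,j}\,b_{e,j'}.
\end{equation}

A \textsf{representation} $A$ consists of complex vector spaces $A_x$ and linear maps
$A_h\colon A_x\lra A_y$ for the arrows $h\colon x\to y$.
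For representations $A$ and $B$ with dimension vectors $a$ and~$b$, define
$$d_{A,B}\colon\bigoplus_x\Hom_{\C}(A_x,B_x)\lra\bigoplus_{h:x\to y}\Hom_{\C}(A_x,B_y),
\qquad (f_x)\mapsto\big(B_hf_x-f_yA_h\big).$$
The kernel of this map is the space $\Hom(A,B)$ of morphisms, and its index is $\lr{a,b}$.
We denote by $A^{\dagger}$ the representation such that $A^{\dagger}_x=\ov{A_{\ov x}}$ is the
conjugate vector space of $A_{\ov x}$, with the conjugate maps. Its dimension vector is~$\ov a$.

Define a dimension vector $\mu$ by
$$\mu(i^+,j)=\lceil j/2\rceil,\qquad \mu(i^-,j)=\lfloor j/2\rfloor.$$
Let $\Rep(\mu)$ be the vector space of representations $M$ with $M_x=\C^{\mu(x)}$.
Suppose all maps of $M\in\Rep(\mu)$ are injective, and identify each $M_x$ with its image in
$M_o=\C^n$. Each arm $e$ then determines a complete flag $E^e$ in~$\C^n$, with
$E^e_j=M_{(e,2j)}$. Let
$$V=M\oplus M^{\dagger},\qquad c\colon V_x\lra V_{\ov x},\quad c(u,\ov v)=(\eps v,\ov u).$$
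The maps $c$ are antilinear, commute with the arrows, and satisfy $c^2=\eps$.
All antilinear maps of $\C^{2n}$ with square $\eps$ are conjugate, so we can take
$X=\Gr(2k,V_o)$ with $\phi$ induced by~$c$. The subspaces
\begin{equation}\label{F_e}
F^i_j=V_{(i^+,j)}=E^{i^+}_{\lceil j/2\rceil}\oplus\ov{E^{i^-}_{\lfloor j/2\rfloor}},
\qquad j=1,\ldots,2n,
\end{equation}
form a complete flag $F^i$ in~$V_o$, and $c(F^i_j)=V_{(i^-,j)}$.
The circle action $t\cdot(u,\ov v)=(tu,\ov{tv})$ commutes with~$c$ and preserves these flags.

\begin{prp}\label{sol_prp}
For almost every $M\in\Rep(\mu)$, every real solution $W$ of the instance
$X_{\la_1}(F^1),\ldots,X_{\la_s}(F^s)$ is regular and equals $U\oplus\ov U$ for some
$U\in\Gr(k,n)$.
\end{prp}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{Gr_thm}}}]
Choose $M$ as in Proposition~\ref{sol_prp}. By~\cite{Kl}, we can also assume that all
intersections of Schubert cells for the $2s$ flags $E^e$ are transverse. By~\eqref{F_e},
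$$\dim\big((U\oplus\ov U)\cap F^i_j\big)
=\dim\big(U\cap E^{i^+}_{\lceil j/2\rceil}\big)
+\dim\big(U\cap E^{i^-}_{\lfloor j/2\rfloor}\big).$$
By~\eqref{quot_e}, $U\oplus\ov U$ thus lies in $C_{\la_i}(F^i)$ if and only if $\la_i$ is
balanced and
$$U\in C_{\la_i^+}(E^{i^+})\cap C_{\la_i^-}(E^{i^-}).$$
The instance therefore has exactly $N(\la_1,\ldots,\la_s)$ real solutions, all regular.
By Lemma~\ref{reg_lmm}, it remains to show that their signs are equal.

Let $W=U\oplus\ov U$. The space $T_WX^{\phi}$ consists of the linear maps
$f\colon W\lra V_o/W$ commuting with~$c$. Restriction to $U$ identifies it with
$\Hom_{\C}(U,V_o/W)$. This gives $T_WX^{\phi}$ a complex structure which depends continuously
on~$U$. Since $\Gr(k,n)$ is connected, we can orient $X^{\phi}$ compatibly with all of these
complex structures.

Suppose $W$ is a solution. The tangent space of $C_{\la_i}(F^i)$ at~$W$ is given by
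\begin{equation}\label{tan_e}
f(W\cap F^i_j)\subset(F^i_j+W)/W\qquad\forall~j.
\end{equation}
Each $W\cap F^i_j$ is the sum of its intersections with $U$ and~$\ov U$.
Thus, $\cN_i=\cN_i'\oplus\cN_i''$, where $\cN_i'$ and $\cN_i''$ are quotients of
$\Hom_{\C}(U,V_o/W)$ and $\Hom_{\C}(\ov U,V_o/W)$, respectively.
The dimension of $\cN_i''$ is the number of pairs in~\eqref{codim_e} with $\la=\la_i$ and
$j$ even. The components of~\eqref{lin_e} with values in $\cN_i'$ are complex linear in
$f|_U$. Those with values in $\cN_i''$ are antilinear, because
$f|_{\ov U}=c\circ f|_U\circ c^{-1}$. The sign of $W$ is therefore
$(-1)^{\sum_i\dim\cN_i''}$, which does not depend on~$W$.
\end{proof}

\subsection{Proof of Proposition~\ref{sol_prp}}
\label{sol_subs}

For dimension vectors $a,m,b$, let
$$D(a,m,b)=2\lr{a,m}+2\lr{a,b}+2\lr{m,b}+\lr{m,m}.$$
By the \textsf{type} of a pair of subrepresentations $A\subset B$ of~$M$, we mean the triple
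$(a,m,b)$ of the dimension vectors of $A$, $B/A$, and~$M/B$.
The first lemma below is the reason for alternating the two flags in~\eqref{F_e}.

\begin{lmm}\label{ineq_lmm}
If $a+m+b=\mu$ and $m=\ov m$, then $\lr{a,\ov b}\ge\lr{a,b}$.
\end{lmm}

\begin{lmm}\label{gen_lmm}
For almost every $M\in\Rep(\mu)$, the following hold for all subrepresentations
$A\subset B$ of~$M$, with $(a,m,b)$ denoting their type.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\lr{a,b}=\dim\Hom(A,M/B)$. In particular, $\lr{a,b}\ge0$.
\item Suppose $m\neq0$ and there are antilinear maps
$J_x\colon(B/A)_x\lra(B/A)_{\ov x}$ commuting with the arrows such that
$J_{\ov x}J_x=\eps$ for all~$x$. Then $D(a,m,b)>0$.
\item Suppose $m\neq0$ and there is a subrepresentation $A\subset A'\subset B$ such that
$A'/A$ is isomorphic to $(B/A')^{\dagger}$. Then $D(a,m,b)>0$.
\end{enumerate}
\end{lmm}

Fix $M$ as in Lemma~\ref{gen_lmm} with injective maps. Suppose $A\subset B$ has type
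$(a,m,b)$ with $m=\ov m$, and let
\begin{equation}\label{bega_e}
\beta=a+\ov a+m,\qquad \gamma=\mu+\ov\mu-\beta=b+\ov b+m.
\end{equation}
Expanding $\lr{\beta,\gamma}$ and applying Lemmas~\ref{ineq_lmm} and~\ref{gen_lmm}(1),
we obtain
\begin{equation}\label{key_e}
\lr{\beta,\gamma}=D(a,m,b)+2\lr{a,\ov b}\ge D(a,m,b)+2\lr{a,b}\ge D(a,m,b).
\end{equation}

Let $W$ be a real solution. The spaces $\cW_x=W\cap V_x$ form a $c$-invariant
subrepresentation $\cW$ of~$V$. Denote by $\beta$ and $\gamma$ the dimension vectors of
$\cW$ and~$V/\cW$. Let $\nu_i\supset\la_i$ be such that $W\in C_{\nu_i}(F^i)$.
Since $c(W)=W$, also $W\in C_{\nu_i}(cF^i)$. By \eqref{codim_e} and~\eqref{Euler_e},
\begin{equation}\label{neg_e}
\lr{\beta,\gamma}=4kl-2\sum_{i=1}^s|\nu_i|\le0,
\end{equation}
with equality if and only if $\nu_i=\la_i$ for all~$i$.

\medskip\noindent
\textbf{\emph{The solution is fixed by the circle.}}
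Let $A=\cW\cap M$ and $B\subset M$ be the projection of~$\cW$ to~$M$.
Denote the type of $A\subset B$ by $(a,m,b)$. Since $\cW$ is $c$-invariant,
$\cW\cap M^{\dagger}=A^{\dagger}$ and the projection of $\cW$ to $M^{\dagger}$
is~$B^{\dagger}$. Thus, the rule
$$J_x[u]=[v]\qquad\text{if}\quad(u,\ov v)\in\cW_x$$
defines antilinear bijections $J_x\colon(B/A)_x\lra(B/A)_{\ov x}$ commuting with the arrows.
Since $c(u,\ov v)=(\eps v,\ov u)$ lies in~$\cW_{\ov x}$, they satisfy $J_{\ov x}J_x=\eps$.
In particular, $m=\ov m$. The dimension vector of~$\cW$ is the sum of those of $B$
and~$A^{\dagger}$, so \eqref{bega_e} holds.

By \eqref{key_e} and~\eqref{neg_e}, $D(a,m,b)\le0$. Lemma~\ref{gen_lmm}(2) then gives $m=0$.
Thus, $\cW=A\oplus A^{\dagger}$ and $W=U\oplus\ov U$ with $U=A_o$.
Since $D(a,0,b)=2\lr{a,b}\ge0$, \eqref{key_e} and~\eqref{neg_e} also give
\begin{equation}\label{zero_e}
\lr{a,b}=0,\qquad\lr{\beta,\gamma}=0,\qquad W\in C_{\la_i}(F^i)\quad\forall~i.
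\end{equation}

\medskip\noindent
\textbf{\emph{The solution is regular.}}
Let $Q=M/A$. By \eqref{zero_e} and Lemma~\ref{gen_lmm}(1), $\Hom(A,Q)=0$.
Suppose $\psi\colon A\lra Q^{\dagger}$ is a nonzero morphism. Let $A_0\subset A$ be its kernel.
Its image is $(B_0/A)^{\dagger}$ for a subrepresentation $A\subset B_0\subset M$.
If $r$ is the dimension vector of $A/A_0$, then the type $(a_0,m_0,b_0)$ of
$A_0\subset B_0$ satisfies
$$m_0=r+\ov r\neq0,\qquad a_0+\ov a_0+m_0=a+\ov a=\beta.$$
By \eqref{key_e} and~\eqref{zero_e}, $D(a_0,m_0,b_0)\le0$.
This contradicts Lemma~\ref{gen_lmm}(3). Thus, $\Hom(A,Q^{\dagger})=0$.

Suppose $f\in T_WX^{\phi}$ lies in the kernel of~\eqref{lin_e}.
Then $f$ satisfies~\eqref{tan_e} for each flag~$F^i$. Since $f$ commutes with~$c$, it also
satisfies~\eqref{tan_e} for each flag~$cF^i$. It therefore defines a morphism
$\cW\lra V/\cW=Q\oplus Q^{\dagger}$. By the previous paragraph, this morphism vanishes on~$A$.
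Thus, $f$ vanishes on $U$ and on $c(U)=\ov U$, and so $f=0$.\qed

\subsection{The inequality and the dimension counts}
\label{lmm_subs}

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{ineq_lmm}}}]
The functions $a-\ov a$ and $b-\ov b$ vanish at~$o$, and their sum is $\mu-\ov\mu$.
The increments of $\mu-\ov\mu$ along the arm $i^+$ are $\eta_j=(-1)^{j+1}$.
Let $z_{i,j}\in\Z$ be the increments of $a-\ov a$ along this arm, so that
$\sum_jz_{i,j}=0$. The increments of $b-\ov b$ are then $\eta_j-z_{i,j}$.
The increments along $i^-$ are the negatives of those along~$i^+$. By~\eqref{Euler_e},
$$\lr{a,\ov b}-\lr{a,b}=-\frac12\lr{a-\ov a,b-\ov b}
=\sum_{i=1}^s\sum_{j<j'}z_{i,j}\big(\eta_{j'}-z_{i,j'}\big).$$
Since
$$\sum_{j'=j+1}^{2n}\eta_{j'}=-\frac{1+\eta_j}2\qquad\text{and}\qquad
\sum_{j<j'}z_{i,j}z_{i,j'}=-\frac12\sum_jz_{i,j}^2,$$
we find that
$$\lr{a,\ov b}-\lr{a,b}=\frac12\sum_{i=1}^s\sum_{j=1}^{2n}z_{i,j}\big(z_{i,j}-\eta_j\big).$$
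Each summand is a product of two consecutive integers and is thus nonnegative.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{gen_lmm}}}]
There are finitely many types, so we can fix $(a,m,b)$.

\medskip\noindent
(1) We follow the argument of \cite[Section~3]{Sch}. The pairs $(M,A)$, with $A$ a
subrepresentation of dimension vector~$a$, form a vector bundle over
$\prod_x\Gr(a(x),\mu(x))$. Consider its projection to $\Rep(\mu)$.
A tangent vector to $\Rep(\mu)$ at~$M$ induces maps $A_x\lra M_y/A_y$ for the arrows $x\to y$,
and these can be arbitrary. It lifts to a tangent vector at $(M,A)$ if and only if the
induced maps lie in the image of $d_{A,M/A}$. By Sard's theorem, $d_{A,M/A}$ is thus
surjective for almost every~$M$ and all~$A$. Since $M/A\lra M/B$ is surjective, so is
$d_{A,M/B}$. Its index is then the dimension of its kernel.

\medskip\noindent
(2) We can assume that $m=\ov m\neq0$ and that $m(o)$ is even if $\eps=-1$.
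Let $\mathcal Z$ be the space of all tuples $(M,A,B,J)$ as in~(2).
The choices of the subspaces $A_x\subset B_x\subset M_x$ form a manifold of real dimension
$$2\sum_x\big(a(x)m(x)+a(x)b(x)+m(x)b(x)\big).$$
The choices of $J_o$ form the quotient of $\GL_{m(o)}(\C)$ by a real form, which has real
dimension $m(o)^2$. For a pair of vertices $x\neq\ov x$, the antilinear isomorphism $J_x$ is
arbitrary and determines~$J_{\ov x}$. The choices of $J$ thus add $\sum_xm(x)^2$ to the real
dimension.

With these data fixed, the conditions on $M$ are real linear. Preserving the subspaces imposes
$$2\sum_{x\to y}\big(a(x)m(y)+a(x)b(y)+m(x)b(y)\big)$$
independent real conditions and leaves the induced maps on $B/A$ arbitrary.
For each pair of arrows $h\neq\ov h$, commuting with~$J$ means exactly that the induced map
along $\ov h$ is the $J$-conjugate of the induced map along~$h$. This imposes
$\sum_{x\to y}m(x)m(y)$ further independent real conditions.
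Thus, $\mathcal Z$ is a smooth manifold and
\begin{equation}\label{dimZ_e}
\dim_{\R}\mathcal Z=\dim_{\R}\Rep(\mu)+D(a,m,b).
\end{equation}
Since $J$ is antilinear, $(tJ)^2=J^2$ for $t\in S^1$. Since $m\neq0$, the action
$J\mapsto tJ$ on $\mathcal Z$ is free. It preserves the fibers of the projection
$\mathcal Z\lra\Rep(\mu)$, whose differential is thus nowhere injective.
If $D(a,m,b)\le0$, it is nowhere surjective. The image of $\mathcal Z$ then has measure zero
by Sard's theorem.

\medskip\noindent
(3) Fix also the dimension vector $r\neq0$ of $A'/A$, so that $m=r+\ov r$.
Let $\mathcal Z$ now be the space of tuples $(M,A,A',B,\psi)$, where
$\psi\colon A'/A\lra(B/A')^{\dagger}$ is an isomorphism. We count as in~(2).
The subspaces, together with the condition that $M$ preserve them, contribute
$$2\big(\lr{a,r}+\lr{a,\ov r}+\lr{a,b}+\lr{r,\ov r}+\lr{r,b}+\lr{\ov r,b}\big)$$
to $\dim_{\R}\mathcal Z-\dim_{\R}\Rep(\mu)$. The isomorphisms $\psi_x$ contribute
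$2\sum_xr(x)^2$. The condition that $\psi$ be a morphism determines the maps of $B/A'$ from
those of~$A'/A$, and so contributes $-2\sum_{x\to y}r(x)r(y)$.
Since $\lr{m,m}=2\lr{r,r}+2\lr{r,\ov r}$, the space $\mathcal Z$ is again a smooth manifold
satisfying~\eqref{dimZ_e}. The circle acts freely on the fibers of
$\mathcal Z\lra\Rep(\mu)$ by $\psi\mapsto t\psi$. We conclude as in~(2).
\end{proof}

\section{Proof of Proposition~\ref{E6_prp}}
\label{E6_sec}

We use a circle action to reduce the problem to the quaternionic projective plane,
where Theorem~\ref{Gr_thm} applies.

\subsection{Equivariant setting}
\label{E6set_subs}

By Section~\ref{mainpf_subs}, the roots with $\ov\alpha=-\alpha$ form a subsystem~$D_4$.
A Cartan involution fixing~$S$ acts on each of their root spaces by a sign, and these signs
multiply when roots are added. Thus, one such root $\alpha$ has sign~$+1$.
The subgroup $\SL_2$ associated with~$\alpha$ then has the real form $\mathrm{SU}(2)$.
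From now on, $S^1\subset\mathrm{SU}(2)$ denotes the circle determined by the
coroot~$\alpha^{\vee}$.

We use the following standard model of the Cayley plane; see \cite{IM,Man}.
The derived centralizer of this $\SL_2$ in the simply connected form of~$E_6$ is $\SL(H)$,
with $\dim H=6$. The 27-dimensional representation decomposes as
$$(\C^2\otimes H^*)\oplus\Lambda^2H
=\big\{(u_1,u_2,\omega):\ u_1,u_2\in H^*,\ \omega\in\Lambda^2H\big\}.$$
The invariant cubic is $\mathrm{Pf}(\omega)+\omega(u_1,u_2)$. The variety $X\subset\PP^{26}$
is its singular locus:
\begin{equation}\label{E6_e}
\iota_{u_1}\omega=\iota_{u_2}\omega=0,\qquad
\tfrac12\,\omega\wedge\omega+u_1\wedge u_2=0\in\Lambda^4H\approx\Lambda^2H^*.
\end{equation}
The circle acts on $(u_1,u_2,\omega)$ with weights $(1,-1,0)$. Let
$$Y=\{u_1=u_2=0\}=\Gr(2,H),\qquad X^{\circ}=\{u_1\wedge u_2\neq0\}\subset X.$$

The group $\SL(H)$ acts transitively on the linearly independent pairs $(u_1,u_2)$.
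For such a pair, \eqref{E6_e} states that $\omega$ is an element of
$\Lambda^2(\ker u_1\cap\ker u_2)$ with a prescribed nonzero Pfaffian.
These elements form a single $\SL_4$-orbit. Thus, $\SL(H)$ acts transitively on~$X^{\circ}$.

Let $\cN Y$ be the total space of the normal bundle of $Y$ in~$X$. By~\eqref{E6_e}, its fiber
over $[\omega]$ is identified, after a choice of~$\omega$, with the pairs $(u_1,u_2)$ in the
4-dimensional annihilator of~$\omega$. The group $\SL(H)$ thus also acts transitively on the
subset $\cN^{\circ}Y\subset\cN Y$ of the linearly independent pairs.

Since $X^{\phi}\neq\emptyset$, the involution $\phi$ lifts to an antilinear involution of the
27-dimensional representation. The lift commutes with $\mathrm{SU}(2)$.
It thus preserves both summands and acts on $\C^2\otimes H^*$ as $\mathfrak j\otimes J$, where
$\mathfrak j$ is the quaternionic structure on~$\C^2$ and $J$ is antilinear with $J^2=-1$.
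Its fixed vectors in $\C^2\otimes H^*$ are the pairs $(u,Ju)$, which are linearly independent
unless $u=0$. Therefore,
\begin{equation}\label{open_e}
X^{\phi}-Y\subset X^{\circ},\qquad (\cN Y)^{\phi}-Y\subset\cN^{\circ}Y.
\end{equation}
The real form of $\SL(H)$ is the one defined by~$J$. The points of $Y$ are determined by their
isotropy groups, and so $\phi|_Y$ is induced by~$J$. Thus, $(Y,\phi)$ is as in
Theorem~\ref{Gr_thm} with $k=1$, $l=2$, and $\eps=-1$.

\begin{lmm}\label{E6_lmm}
There is a Borel subgroup $B'\supset T$ of~$G$ such that the intersection of each
$B'$-orbit $C\subset X$ with $Y$ is either empty or a Schubert cell of~$Y$ satisfying
$$\codim_XC=2\codim_Y(C\cap Y).$$
\end{lmm}

\begin{proof}
In the Dynkin diagram of~$E_6$, the sum of the simple root at the branch vertex and its three
neighbors is a root. It pairs to $\pm1$ with every simple root. The Weyl group acts
transitively on the roots, so we can choose $B'\supset T$ for which this sum is~$\alpha$.

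The $B'$-orbits $C_v$ in~$X$ are indexed by the 27 weights~$v$. Since the representation is
minuscule, $\dim C_v$ is the height of the difference between the highest weight and~$v$.
The numbers of orbits of dimensions $0,1,\ldots,16$ are
$$1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1;$$
see~\cite{IM}. There are thus 15 orbits of even dimension and 12 of odd dimension.
By the choice of~$B'$, the parity of $\dim C_v+v(\alpha^{\vee})$ does not depend on~$v$.
Since $v(\alpha^{\vee})$ is 0 for the 15 weights of $\Lambda^2H$ and $\pm1$ for the other 12,
$\dim C_v$ is even for the weights of~$\Lambda^2H$.

The group $B'$ determines a Borel subgroup of $\SL(H)$. Its orbits $D_v\subset C_v$ in~$Y$ are
indexed by the weights of $\Lambda^2H$ and cover~$Y$. Thus, $C_v\cap Y=D_v$ for these weights,
and $C_v\cap Y=\emptyset$ for the others. Each $D_v$ belongs to a chain of nine cells of~$Y$ of
dimensions $0,1,\ldots,8$, each in the closure of the next. The dimensions of the
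corresponding cells of~$X$ are strictly increasing even numbers between 0 and~16.
Therefore, $\dim C_v=2\dim D_v$.
\end{proof}

\subsection{The real solutions}

We can assume that the cells $C_1,\ldots,C_s$ of the problem are $B'$-orbits.
Their codimensions add up to~8. We consider the instances with $g_i\in\SL(H)$.
The circle $S^1$ lies in~$B'$ and commutes with $\SL(H)$ and~$\phi$.
It therefore preserves every $g_iC_i$ and acts on the set of real solutions.

We apply Lemma~\ref{Sard_lmm} to $O=X^{\circ}$, $R=X^{\phi}-Y$, and all tuples of $B'$-orbits
contained in $X_1,\ldots,X_s$. By~\eqref{open_e}, the real solutions outside of~$Y$ form a
countable set for almost all~$(g_i)$. The circle has no fixed points in~$X^{\circ}$, so this
set is empty.

We next apply Lemma~\ref{Sard_lmm} to $O=Y$ and $R=Y^{\phi}$, which has real dimension~8.
By Lemma~\ref{E6_lmm}, for almost all $(g_i)$ every real solution in~$Y$ lies in all of the open
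cells~$g_iC_i$. If $C_i\cap Y=\emptyset$ for some~$i$, there are thus no real solutions.
Otherwise, the cells $D_i=C_i\cap Y$ define a conjugate Schubert problem on $(Y,\phi)$.
Its number~\eqref{N_e} is 0 or~1, because $\Gr(1,3)=\PP^2$.
By Theorem~\ref{Gr_thm} and Lemma~\ref{reg_lmm}(1), there is a nonempty open set
$\Omega\subset\SL(H)^s$ over which the problem on~$Y$ has at most one real solution,
and this solution is regular in~$Y$. For almost all $(g_i)\in\Omega$, the problem on~$X$ has the
same real solutions as the problem on~$Y$.

It remains to show that such a solution $x$ is regular in~$X$ for almost all $(g_i)\in\Omega$.
The map~\eqref{lin_e} is $S^1$-equivariant. Its kernel is thus the sum of its intersections with
$T_xY^{\phi}$ and with the complementary invariant subspace $(\cN_xY)^{\phi}$.
The first intersection is zero because $x$ is regular in~$Y$.
Let $Z_i\subset\cN Y$ be the total space of the normal bundle of $D_i$ in~$C_i$.
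Its codimension in $\cN Y$ is $\codim_XC_i$. The nonzero vectors of the second intersection
lie in
$$\big((\cN Y)^{\phi}-Y\big)\cap g_1Z_1\cap\ldots\cap g_sZ_s.$$
By \eqref{open_e} and Lemma~\ref{Sard_lmm} with $O=\cN^{\circ}Y$, this set is discrete for
almost all~$(g_i)$. It is preserved by multiplication by positive real numbers and is
therefore empty. This establishes Proposition~\ref{E6_prp} and completes the proof of
Theorem~\ref{main_thm}.\qed

\end{document}
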